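# The spectral gap of ferromagnetic chains with quantum group symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open ferromagnetic chains invariant under $U_q(\mathfrak g)$ are studied for every semisimple $\mathfrak g$, every highest weight and all $0<q\le1$. The spectral gap is computed exactly, for all lengths and couplings, and equals the lowest energy of a single spin wave. The proof rests on a sharp bound for the angle between the fixed subspaces of two self-adjoint operators obeying the braid relation. The same bound shows that the XXZ chain has the smallest gap among all chains built from self-adjoint solutions of the Yang–Baxter equation with a given spectral bound.

## 1. Introduction

The low-lying spectrum of ferromagnetic chains with quantum group symmetry has been studied for more than three decades; see for instance [15, 7, 9, 12, 13, 11, 6]. Koma and Nachtergaele [9] proved that the $U_q(\mathfrak{sl}_2)$-invariant spin-$\frac12$ XXZ chain of length $L$ has the gap $1-\Delta^{-1}\cos(\pi/L)$, which is the lowest energy of one spin wave. The reduction to one spin wave was extended to higher spins of $U_q(\mathfrak{sl}_2)$ by Nachtergaele, Ng and Starr [11], and recently to Temperley–Lieb chains by Ferydouni and Nachtergaele [6]. For the vector representation of $U_q(\mathfrak{sl}_n)$ the chain is equivalent to biased card shuffling, whose gap is also known; see [10]. These results concern rank one, or R-matrices with two eigenvalues.

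Our aim is to solve the problem for all $\mathfrak g$ and all highest weights. Let $V_\lambda$ be an irreducible module, $\lambda\ne0$, and let $P_j$ be the projector onto $V_{2\lambda}$ in the factors $j,j+1$ of $V_\lambda^{\otimes L}$. We prove that, for $q=e^{-h}$,

$$
\operatorname{gap}\sum_{j=1}^{L-1}(1-P_j)=1-\frac{\cos(\pi/L)}{\cosh(mh)}, \tag{1.1}
$$

where $m$ is the least positive value of $(\lambda,\alpha)$ on the simple roots. More generally, the sites may carry different multiples of $\lambda$ and the couplings are arbitrary (Proposition 5.1). We have found neither (1.1) nor an explicit bound valid for all $\lambda$ in the literature. The closest work in higher rank is that of Bhattacharjee, Giselsson and Neshveyev [2], where asymptotic properties of the Cartan projectors are conjectured, and proved for $q=1$ and for special weights.

The difficulty is already visible in the series $B_l$, $C_l$, $D_l$. For the vector representation of $U_q(\mathfrak{sl}_n)$ the normalized braiding obeys the Hecke relation

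$$
(1-\sigma)(\sigma+k^2)=0,\qquad k=q^m ,
$$

and everything on three sites reduces to $2\times2$ matrices. For the orthogonal and symplectic vector representations the left hand side is a nonzero multiple of a projector [16]. For general $\lambda$ the braiding can have arbitrarily many eigenvalues and the tensor products have multiplicities. What always remains true is the inequality

$$
(1-\sigma)(\sigma+k^2)\ge0 .
$$

We show that this inequality, combined with the central element of the braid group, controls the angle between neighbouring ground spaces as well as the Hecke relation does. For $q<1$ the argument uses only the braid relation and the spectrum of $\sigma$, so it applies to other self-adjoint solutions of the Yang–Baxter equation too (Proposition 3.2).

The passage from angles to gaps is not new. Estimating the square of the Hamiltonian goes back at least to [5]. The matrix of cosines and the lemma on three subspaces are due to Kassabov [8], who used them to compute the gaps of finite Coxeter groups. Our results are confined to open chains, and this restriction cannot simply be dropped.

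Section 2 fixes the notation and collects the facts on angles and on the braiding. The basic inequality is proved in Section 3. In Section 4 it is used to compute the angle between two overlapping Cartan components. The gap is obtained in Section 5, together with its consequences for other interactions and for the infinite chain. Section 6 comments on the limits of the result.

## 2. Preliminaries

Except in Proposition 5.3, all Hilbert spaces have finite dimension. Projectors are orthogonal. The gap of a positive operator is its least nonzero eigenvalue.

Let $U,U'$ be subspaces with projectors $P,P'$, and let $P_0$ project onto $U\cap U'$. The cosine of the Friedrichs angle is

$$
\cos(U,U'):=\|PP'-P_0\| .
$$

It is the least constant such that $|\langle u,u'\rangle|\le\cos(U,U')\|u\|\|u'\|$ for all $u\in U$, $u'\in U'$ orthogonal to $U\cap U'$. It does not depend on the ambient space and it vanishes if $P$ and $P'$ commute. We shall use three elementary properties (see [8, Sec. 3] for the first one):

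$$
\cos(U^\perp,U'^\perp)=\cos(U,U'), \tag{2.1}
$$

$$
\cos(U,U')\le\theta\iff \operatorname{dist}(u',U)^2\ge(1-\theta^2)\operatorname{dist}(u',U\cap U')^2\quad\forall u'\in U', \tag{2.2}
$$

$$
\operatorname{Re}\langle Px,P'x\rangle\ge-\cos(U,U')\,\|Px\|\,\|P'x\| . \tag{2.3}
$$

The last one follows from $\langle Px,P'x\rangle=\|P_0x\|^2+\langle(P-P_0)x,(P'-P_0)x\rangle$.

The next two lemmas are essentially contained in [8]. We include their short proofs.

**Lemma 2.1.** *If $\cos(U_i,U_j)\le\theta_{ij}<1$ for $1\le i<j\le3$, then*

$$
\cos(U_1\cap U_3,\,U_2\cap U_3)\le\frac{\theta_{12}+\theta_{13}\theta_{23}}{\sqrt{(1-\theta_{13}^2)(1-\theta_{23}^2)}} .
$$

*Proof.* Set $W_i:=U_i^\perp$ and $Z:=W_1\cap W_2$. By (2.1) we have to estimate $\cos(W_1+W_3,W_2+W_3)$. For $w\in W_3$, $z\in Z$ and $i=1,2$,

$$
\operatorname{dist}(w+z,W_i)=\operatorname{dist}(w,W_i),\qquad
\operatorname{dist}\big(w+z,W_i\cap(W_3+Z)\big)\le\operatorname{dist}(w,W_i\cap W_3).
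$$

By (2.2), replacing $W_3$ with $W_3+Z$ preserves the hypotheses. It does not change the two sums, so we may assume $Z\subset W_3$.

Let $\Pi$ project onto $W_3^\perp$. A vector of $W_i+W_3$ orthogonal to $W_3$ has the form $\Pi w_i$ with $w_i\in W_i$ and $w_i\perp W_i\cap W_3$. Then $w_i\perp Z$, and therefore

$$
|\langle w_1,w_2\rangle|\le\theta_{12}\|w_1\|\|w_2\|,\qquad\|(1-\Pi)w_i\|\le\theta_{i3}\|w_i\| .
$$

Hence $|\langle\Pi w_1,\Pi w_2\rangle|\le(\theta_{12}+\theta_{13}\theta_{23})\|w_1\|\|w_2\|$, while $\|\Pi w_i\|^2\ge(1-\theta_{i3}^2)\|w_i\|^2$. ∎

**Lemma 2.2.** *Let $Q_1,\dots,Q_{L-1}$ be projectors such that $Q_j$ and $Q_l$ commute for $|j-l|\ge2$ and $\cos(\ker Q_j,\ker Q_{j+1})\le\theta_j$. For $J_j>0$ let $\gamma$ be the least eigenvalue of the symmetric tridiagonal matrix*

$$
\Gamma_{jj}=J_j,\qquad\Gamma_{j,j+1}=-\theta_j\sqrt{J_jJ_{j+1}} . \tag{2.4}
$$

*Then $H:=\sum J_jQ_j$ fulfills $H^2\ge\gamma H$.*

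*Proof.* Set $a_j:=\sqrt{J_j}\,\|Q_jx\|$. A product of commuting projectors is positive. So (2.1) and (2.3) give

$$
\|Hx\|^2\ge\sum_{j,l}\Gamma_{jl}a_ja_l\ge\gamma\sum_j a_j^2=\gamma\langle x,Hx\rangle .\qquad∎
$$

If all $J_j=1$ and all $\theta_j=\theta$, then

$$
\gamma=1-2\theta\cos(\pi/L). \tag{2.5}
$$

We turn to the quantum group. Let $\mathfrak g$ be a complex semisimple Lie algebra, with a fixed invariant scalar product on the weights, and let $q=e^{-h}$, $h\ge0$. For a simple root $\alpha$, the generator $K_\alpha$ of $U_q(\mathfrak g)$ acts on the weight $\mu$ by $q^{(\mu,\alpha)/2}$, and

$$
[E_\alpha,F_\alpha]=\frac{K_\alpha^2-K_\alpha^{-2}}{q_\alpha-q_\alpha^{-1}},\qquad
\Delta F_\alpha=F_\alpha\otimes K_\alpha+K_\alpha^{-1}\otimes F_\alpha,\qquad E_\alpha^*=F_\alpha,
$$

with $q_\alpha=q^{(\alpha,\alpha)/2}$. For $h=0$ we mean the ordinary enveloping algebra. The irreducible unitary module with highest weight $\mu$ is denoted by $V_\mu$, and $C(\mu):=(\mu,\mu+2\rho)$. The *Cartan component* of a tensor product of such modules is the submodule generated by the product of the highest weight vectors.

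Fix a dominant integral weight $\lambda\neq0$ and write $V:=V_\lambda$. Set

$$
m:=\min\{(\lambda,\alpha):\ \alpha\text{ simple},\ (\lambda,\alpha)>0\},\qquad[n]:=\frac{\sinh(nmh)}{\sinh(mh)},
$$

with $[n]=n$ for $h=0$. Let $\alpha_0$ be a simple root with $(\lambda,\alpha_0)=m$.

**Lemma 2.3.** *If $N\ge2$ and $V_\mu$ occurs in $V^{\otimes N}$ with $\mu\ne N\lambda$, then $C(N\lambda)-C(\mu)\ge2Nm$. Equality holds for $\mu=N\lambda-\alpha_0$.*

*Proof.* Every weight of $V$ other than $\lambda$ is $\le\lambda-\alpha$ for some simple root with $(\lambda,\alpha)>0$. Hence $\mu\le\nu:=N\lambda-\alpha$ for such an $\alpha$. The weight $\nu$ is dominant because $N\ge2$. Thus $C(\nu)-C(\mu)=(\nu-\mu,\nu+\mu+2\rho)\ge0$. Finally, $C(N\lambda)-C(\nu)=2N(\lambda,\alpha)$. ∎

For $h>0$ we need the standard properties of the braiding $\hat R$ on $V\otimes V$ (see [4] and [14, Ch. 2]). It is invertible and self-adjoint, commutes with $U_q(\mathfrak g)$ and obeys the braid relation. It equals $q^{(\lambda,\lambda)}$ on the Cartan component. The full twist $(\hat R_1\cdots\hat R_{N-1})^N$ acts on the isotypic component of type $\mu$ in $V^{\otimes N}$ as $q^{C(\mu)-NC(\lambda)}$. We normalize $\sigma:=q^{(\lambda,\lambda)}\hat R^{-1}$, so that on this component

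$$
(\sigma_1\cdots\sigma_{N-1})^N=q^{C(N\lambda)-C(\mu)} . \tag{2.6}
$$

The case $N=2$ and Lemma 2.3 show that

$$
\ker(1-\sigma)=V_{2\lambda},\qquad\operatorname{spec}\sigma\subset\{1\}\cup[-q^{2m},q^{2m}] . \tag{2.7}
$$

For $h=0$ let $\Omega$ be the Casimir tensor and set $X:=(\lambda,\lambda)-\Omega$ on $V\otimes V$. On the isotypic component of type $\mu$ in $V^{\otimes N}$,

$$
\sum_{j<l}X_{jl}=\tfrac12\big(C(N\lambda)-C(\mu)\big). \tag{2.8}
$$

In particular $X\ge0$ and $\ker X=V_{2\lambda}$. The flip commutes with $X$ and is the identity on $V_{2\lambda}$.

## 3. Angles in self-adjoint braid representations

In this section $k$ is any number with $0<k<1$.

**Proposition 3.1.** *Let $\sigma_1,\sigma_2$ be invertible self-adjoint operators with spectra in $\{1\}\cup[-k^2,k^2]$, and assume $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Then the subspaces $U_j:=\ker(1-\sigma_j)$ fulfill*

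$$
\cos(U_1,U_2)\le\frac{k}{1+k^2} .
$$

*Proof.* The operator $D:=\sigma_1\sigma_2\sigma_1$ is invertible and self-adjoint, and

$$
D\sigma_1=\sigma_2D,\qquad D\sigma_2=\sigma_1D .
$$

So $D^2$ commutes with $\sigma_1$ and $\sigma_2$. We may pass to the orthogonal complement of $U_1\cap U_2$ and then to an eigenspace of $D^2$. Thus we assume

$$
U_1\cap U_2=0,\qquad D^2=\varepsilon^2,\quad\varepsilon>0 .
$$

Then $S:=D/\varepsilon$ is a self-adjoint unitary operator interchanging $U_1$ and $U_2$.

*Size of $\varepsilon$.* Let $n$ be the dimension of the space. Since $U_1$ and $U_2$ have equal dimensions and trivial intersection, $\dim U_1\le n/2$. Hence $|\det\sigma_1|\le k^n$. As $\varepsilon^n=|\det D|=|\det\sigma_1|^3$, we get

$$
\varepsilon\le k^3 . \tag{3.1}
$$

*Three identities.* If $P_1$ projects onto $U_1$, then $SP_1S$ projects onto $U_2$, and so $\cos(U_1,U_2)=\|P_1SP_1\|$. The operator $P_1SP_1$ is self-adjoint. It therefore suffices to estimate the real number

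$$
t:=\langle x,Sx\rangle,\qquad x\in U_1,\quad\|x\|=1 .
$$

Write $\langle f(\sigma)\rangle$ for $\langle x,f(\sigma_2)x\rangle$. From $\sigma_1x=x$ we obtain $\langle\sigma^{\pm1}\rangle=\langle x,D^{\pm1}x\rangle$ and $\sigma_2x=\sigma_1^{-1}Dx=D\sigma_2^{-1}x$. Consequently

$$
\langle\sigma\rangle=\varepsilon t,\qquad\langle\sigma^{-1}\rangle=t/\varepsilon,\qquad\langle\sigma^2\rangle=\varepsilon^2\langle\sigma^{-2}\rangle . \tag{3.2}
$$

*Positivity.* For real $u$ the Laurent polynomial

$$
f(\sigma):=(1+u\sigma^{-1})^2(1-\sigma)(\sigma+k^2)
$$

is nonnegative on the spectrum of $\sigma_2$. Expanded, it reads

$$
f(\sigma)=-\sigma^2+(1-k^2-2u)\,\sigma+B+\big(2uk^2+u^2(1-k^2)\big)\sigma^{-1}+u^2k^2\sigma^{-2},
$$

where $B:=k^2-u^2+2u(1-k^2)$.

Choose $u=\pm\varepsilon/k$ and set $s:=\pm t$, with the same sign. By (3.2), the terms with $\sigma^2$ and $\sigma^{-2}$ cancel in $\langle f(\sigma)\rangle$. Moreover $\langle\sigma\rangle=kus$ and $\langle\sigma^{-1}\rangle=s/(ku)$. This gives

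$$
0\le\langle f(\sigma)\rangle=\frac{A}{k}\,s+B,\qquad A:=2k^2(1-u^2)+u(1-k^4). \tag{3.3}
$$

By (3.1), $|u|\le k^2$. Hence $A\ge k^2(1-k^4)>0$, and

$$
A-(1+k^2)B=(1-k^2)(1-u)(k^2-u)\ge0 .
$$

Now (3.3) yields $-s\le kB/A\le k/(1+k^2)$. Both signs of $u$ are allowed, so $|t|\le k/(1+k^2)$. ∎

Together with Lemma 2.2 and (2.5), this proves

**Proposition 3.2.** *Let $W$ be a Hilbert space and $\sigma$ an invertible self-adjoint solution of the braid relation on $W\otimes W$, with spectrum in $\{1\}\cup[-k^2,k^2]$. Let $Q_j$ project onto $\ker(1-\sigma_j)^\perp$ in $W^{\otimes L}$. Then every nonzero eigenvalue of $\sum_{j=1}^{L-1}Q_j$ is at least*

$$
1-\frac{2k}{1+k^2}\cos\frac{\pi}{L} .
$$

*Remark.* The bound is the gap of the XXZ chain with $\Delta=(k+k^{-1})/2$ [9], so it is optimal for every $k$ and $L$. Any invertible self-adjoint solution $\hat R$ can be rescaled to satisfy the hypothesis with some $k<1$, unless both $\|\hat R\|$ and $-\|\hat R\|$ are eigenvalues.

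## 4. Angles between Cartan components

For positive integers $n_1,\dots,n_L$, $L\ge2$, set

$$
\mathcal H:=V_{n_1\lambda}\otimes\dots\otimes V_{n_L\lambda},\qquad N:=n_1+\dots+n_L .
$$

Let $P_j$ be the projector onto the Cartan component in the factors $j,j+1$, and let $Q_j:=1-P_j$. From now on $k:=q^m$, so that $[2]=k+k^{-1}$.

**Lemma 4.1.** *The intersection of the ranges of $P_1,\dots,P_{L-1}$ is the Cartan component $V_{N\lambda}$ of $\mathcal H$.*

*Proof.* Each $P_j$ is an intertwiner fixing the product of the highest weight vectors, so it fixes $V_{N\lambda}$. For the converse, embed $V_{n_j\lambda}$ in $V^{\otimes n_j}$ as the Cartan component. By the remark just made, a vector fixed by all $P_j$ becomes a vector of $V^{\otimes N}$ fixed by the Cartan projectors of all neighbouring pairs. So we may assume that all $n_j=1$.

If $h>0$, such a vector is fixed by all $\sigma_j$ and hence by the full twist. If $h=0$, it is a symmetric tensor and hence annihilated by all $X_{jl}$. In either case (2.6) or (2.8), together with Lemma 2.3, shows that it lies in $V_{N\lambda}$. ∎

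Let $\mathcal M\subset\mathcal H$ be the weight space of weight $N\lambda-\alpha_0$. Its vectors are the spin waves. Set

$$
\tau(a,b,c):=\sqrt{\frac{[a][c]}{[a+b][b+c]}} .
$$

From the identity $[a+b][b+c]-[a][c]=[b][a+b+c]$ we get

$$
1-\tau(a,b,c)^2=\frac{[b][a+b+c]}{[a+b][b+c]}>0. \tag{4.1}
$$

**Lemma 4.2.** *On $\mathcal M$, the operator $Q_j$ is the projector onto a unit vector $w_j$. The vectors $w_1,\dots,w_{L-1}$ are linearly independent, $\langle w_j,w_l\rangle=0$ for $|j-l|\ge2$, and*

$$
\langle w_j,w_{j+1}\rangle=-\tau(n_j,n_{j+1},n_{j+2}).
$$

*Proof.* Let $v_a$ be a unit highest weight vector of $V_{a\lambda}$. Then $\|F_{\alpha_0}v_a\|^2$ equals $[a]$ times a positive constant independent of $a$. The space $\mathcal M$ has an orthonormal basis $e_1,\dots,e_L$, where $e_j$ arises by applying $F_{\alpha_0}$ in the $j$th factor and normalizing.

We have $Q_je_l=0$ for $l\ne j,j+1$. Put $a=n_j$ and $b=n_{j+1}$. By the formula for $\Delta F_{\alpha_0}$, the range of $P_j$ meets the span of $e_j,e_{j+1}$ in the line through

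$$
k^{b/2}\sqrt{[a]}\,e_j+k^{-a/2}\sqrt{[b]}\,e_{j+1}.
$$

Since $k^b[a]+k^{-a}[b]=[a+b]$, a unit vector orthogonal to this line is

$$
w_j=\frac{k^{-a/2}\sqrt{[b]}\,e_j-k^{b/2}\sqrt{[a]}\,e_{j+1}}{\sqrt{[a+b]}} .
$$

All the assertions can be read off this formula. ∎

Denote by $\theta(a,b,c)$ the cosine of the angle between the subspaces

$$
V_{(a+b)\lambda}\otimes V_{c\lambda}\quad\text{and}\quad V_{a\lambda}\otimes V_{(b+c)\lambda}
$$

of $V_{a\lambda}\otimes V_{b\lambda}\otimes V_{c\lambda}$.

**Proposition 4.3.** *For all positive integers $a,b,c$ one has $\theta(a,b,c)=\tau(a,b,c)$.*

*Proof.* The projectors preserve $\mathcal M$, so Lemma 4.2 and (2.1) give $\theta\ge\tau$. We prove the opposite inequality by induction on the sum of the arguments.

*The triple $(1,1,1)$.* For $h>0$, the bound $\theta(1,1,1)\le1/[2]$ is Proposition 3.1, which applies by (2.7).

For $h=0$, consider an isotypic component of type $\mu\ne3\lambda$. There $X_{12}+X_{13}+X_{23}$ is a scalar $E>0$. Take unit vectors $x=P_1x$ and $y=P_2y$ in this component. Since $X_{12}x=0$ and $X_{23}y=0$, we have

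$$
E\langle x,y\rangle=\langle x,X_{13}y\rangle .
$$

The vector $x$ is symmetric in the first two factors, whence $\langle x,X_{13}x\rangle=\langle x,X_{23}x\rangle=E/2$. In the same way $\langle y,X_{13}y\rangle=E/2$. The Cauchy–Schwarz inequality for the positive operator $X_{13}$ gives $|\langle x,y\rangle|\le\frac12=1/[2]$.

*Induction step.* Every other triple has one of the forms $(a+b,c,d)$, $(a,b+c,d)$, $(a,b,c+d)$ with positive $a,b,c,d$. Consider $V_{a\lambda}\otimes V_{b\lambda}\otimes V_{c\lambda}\otimes V_{d\lambda}$, and let $U_j$ be the range of $P_j$, $j=1,2,3$. By the induction hypothesis,

$$
\cos(U_1,U_2)\le\tau':=\tau(a,b,c),\qquad\cos(U_2,U_3)\le\tau'':=\tau(b,c,d),
$$

and $\cos(U_1,U_3)=0$.

The space $U_1$ is $V_{(a+b)\lambda}\otimes V_{c\lambda}\otimes V_{d\lambda}$. By Lemma 4.1, its subspaces $U_1\cap U_2$ and $U_1\cap U_3$ are exactly the two which define $\theta(a+b,c,d)$. Intersecting with $U_2$ or with $U_3$ produces the other two triples in the same way. Lemma 2.1 and (4.1) now give

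$$
\begin{aligned}
\theta(a+b,c,d)^2&\le\frac{\tau''^2}{1-\tau'^2}=\frac{[a+b][d]}{[a+b+c][c+d]},\\
\theta(a,b+c,d)^2&\le\frac{\tau'^2\tau''^2}{(1-\tau'^2)(1-\tau''^2)}=\frac{[a][d]}{[a+b+c][b+c+d]},\\
\theta(a,b,c+d)^2&\le\frac{\tau'^2}{1-\tau''^2}=\frac{[a][c+d]}{[a+b][b+c+d]} .
\end{aligned}
$$

Each right hand side is the value of $\tau^2$ at the corresponding triple. ∎

## 5. The spectral gap

Choose couplings $J_j>0$ and consider the Hamiltonian

$$
H:=\sum_{j=1}^{L-1}J_j(1-P_j)\quad\text{on}\quad\mathcal H .
$$

Let $\Gamma$ be the matrix (2.4) with $\theta_j=\tau(n_j,n_{j+1},n_{j+2})$, and let $\gamma$ be its least eigenvalue.

**Proposition 5.1.** *For every semisimple $\mathfrak g$, every dominant integral $\lambda\ne0$, all $0<q\le1$, and all $n_j$ and $J_j$, the kernel of $H$ is $V_{N\lambda}$ and*

$$
\operatorname{gap}H=\gamma .
$$

*The gap is attained on a spin wave. In particular, (1.1) holds.*

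*Proof.* The kernel is given by Lemma 4.1. By Proposition 4.3 and Lemma 2.2, $H^2\ge\gamma H$. Hence $\operatorname{gap}H\ge\gamma$.

By Lemma 4.2, $H$ acts on $\mathcal M$ as $\sum_jJ_j|w_j\rangle\langle w_j|$. The Gram matrix of the linearly independent vectors $\sqrt{J_j}\,w_j$ is $\Gamma$. So $\Gamma$ is positive definite, and its eigenvalues are the nonzero eigenvalues of $H$ on $\mathcal M$. This proves the equality.

For $n_j=J_j=1$ we have $\theta_j=1/(2\cosh mh)$, and (2.5) gives (1.1). ∎

The result extends to other interactions by comparison. Note that $w_j$ belongs, in the factors $j,j+1$, to the component with highest weight $(n_j+n_{j+1})\lambda-\alpha_0$. We call it the spin wave component.

**Corollary 5.2.** *Let $T_j\ge0$ be a $U_q(\mathfrak g)$-invariant operator in the factors $j,j+1$ whose kernel is the Cartan component, and set $J_j:=\operatorname{gap}T_j$. Then $\operatorname{gap}\sum T_j\ge\gamma$. Equality holds if each $T_j$ takes the value $J_j$ on the spin wave component.*

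*Proof.* We have $\sum T_j\ge H$, and the two operators have the same kernel. Under the additional assumption they coincide on $\mathcal M$. ∎

Here are two examples, both with $n_j=1$.

(a) For $q=1$, the Heisenberg interaction $X=(\lambda,\lambda)-\Omega$ has the gap $2m$, attained on the spin wave component (Lemma 2.3). So the open Heisenberg ferromagnet has the gap

$$
2m\big(1-\cos(\pi/L)\big)
$$

for every $\mathfrak g$ and $\lambda$.

(b) Let $V$ be the vector representation of $U_q(\mathfrak{so}_d)$, $d\ge5$, or of $U_q(\mathfrak{sp}_d)$, $d\ge4$, with $(\lambda,\lambda)=1$. Then $m=1$ and $V\otimes V=V_{2\lambda}\oplus V_{2\lambda-\alpha_0}\oplus V_0$. The invariant interaction with eigenvalues $0,J,J'$ on these summands, $J'\ge J>0$, gives a chain with the gap

$$
J\big(1-\cos(\pi/L)/\cosh h\big).
$$

We finally consider the infinite chain, with $n_j=J_j=1$ and $h>0$. Let $\omega$ be a state with $\omega(Q_j)=0$ for all $j\in\mathbb Z$; domain wall states are included. Let $(\pi,\xi)$ be its GNS representation and cyclic vector. The Hamiltonian $H_\omega\ge0$ has the vectors $\pi(A)\xi$, $A$ local, as a core [3, Sec. 6.2]. It acts on them by

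$$
H_\omega\pi(A)\xi=\pi(H_\Lambda A)\xi ,
$$

where $H_\Lambda$ is the Hamiltonian of any sufficiently large interval.

**Proposition 5.3.** *The spectrum of $H_\omega$ does not meet $(0,\gamma_\infty)$, where $\gamma_\infty:=1-1/\cosh(mh)$. For the product of the highest weight states, $\gamma_\infty$ belongs to the spectrum.*

*Proof.* By (1.1), $H_\Lambda^2\ge\gamma_\infty H_\Lambda$ for all $\Lambda$. So $\|H_\omega\psi\|^2\ge\gamma_\infty\langle\psi,H_\omega\psi\rangle$ on the core, and hence on the whole domain. This is the first assertion.

In the product state the spin waves form an invariant subspace $\ell^2(\mathbb Z)$. By the formula for $w_j$, the Hamiltonian acts there as the Jacobi matrix with diagonal $1$ and off-diagonal entries $-1/[2]$. Its spectrum is $[\gamma_\infty,2-\gamma_\infty]$. ∎

## 6. Concluding remarks

The chain has to be open. For the vector representation of $\mathfrak{sl}_n$ at $q=1$, the gap is the lowest spin wave energy on every weighted graph; this is Aldous' conjecture, proved in [17]. For other groups this fails already on a ring of three sites. Take the vector representation of $\mathfrak{so}_d$, $d\ge5$, with $(\lambda,\lambda)=1$, and the Hamiltonian $Q_{12}+Q_{23}+Q_{13}$. Its nonzero spin wave energy is $3/2$. On symmetric tensors $X_{jl}$ acts as $d\,Q_{jl}$. By (2.8), the symmetric tensors of type $V_\lambda$ therefore have the energy

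$$
\frac{C(3\lambda)-C(\lambda)}{2d}=1+\frac2d<\frac32 .
$$

Proposition 4.3 has two further consequences. If $f_n$ denotes the projector onto $V_{n\lambda}$ in $V^{\otimes n}$, the triple $(1,n-1,1)$ gives

$$
\|(f_n\otimes1)(1\otimes f_n)-f_{n+1}\|=\frac1{[n]},\qquad n\ge2 .
$$

So this property of the Jones–Wenzl projectors holds for every highest weight. Also, by (2.1), Lemma 2.2 applies to the projectors $P_j$ themselves. The nonzero eigenvalues of $\sum J_jP_j$ are thus at least $\gamma$ as well. For spin one this operator is the $q$-deformation of the AKLT Hamiltonian [1].

Two questions are not answered here. We do not know the gap when the highest weights at different sites are not proportional. Nor do we know whether Proposition 3.1 has a counterpart for the reflection equation, which would allow boundary terms given by K-matrices.

## References

1. I. Affleck, T. Kennedy, E. H. Lieb, H. Tasaki, *Valence bond ground states in isotropic quantum antiferromagnets*, Comm. Math. Phys. **115** (1988), 477–528.
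2. S. Bhattacharjee, O. Giselsson, S. Neshveyev, *Cartan subproduct systems*, arXiv:2512.17690.
3. O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Springer, 1997.
4. V. G. Drinfeld, *On almost cocommutative Hopf algebras*, Leningrad Math. J. **1** (1990), 321–342.
5. M. Fannes, B. Nachtergaele, R. F. Werner, *Finitely correlated states on quantum spin chains*, Comm. Math. Phys. **144** (1992), 443–490.
6. R. Ferydouni, B. Nachtergaele, *On the spectrum of some Temperley–Lieb spin chains*, arXiv:2609.38074.
7. C.-T. Gottstein, R. F. Werner, *Ground states of the infinite q-deformed Heisenberg ferromagnet*, arXiv:cond-mat/9501123.
8. M. Kassabov, *Subspace arrangements and property T*, Groups Geom. Dyn. **5** (2011), 445–477.
9. T. Koma, B. Nachtergaele, *The spectral gap of the ferromagnetic XXZ chain*, Lett. Math. Phys. **40** (1997), 1–16.
10. C. Labbé, H. Lacoin, *Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling*, Ann. Probab. **47** (2019), 1541–1586.
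11. B. Nachtergaele, S. Ng, S. Starr, *Ferromagnetic ordering of energy levels for $U_q(\mathfrak{sl}_2)$ symmetric spin chains*, Lett. Math. Phys. **100** (2012), 327–356.
12. B. Nachtergaele, W. Spitzer, S. Starr, *Ferromagnetic ordering of energy levels*, J. Stat. Phys. **116** (2004), 719–738.
13. B. Nachtergaele, S. Starr, *Ferromagnetic Lieb–Mattis theorem*, Phys. Rev. Lett. **94** (2005), 057206.
14. S. Neshveyev, L. Tuset, *Compact Quantum Groups and Their Representation Categories*, Soc. Math. France, 2013.
15. V. Pasquier, H. Saleur, *Common structures between finite systems and conformal field theories through quantum groups*, Nuclear Phys. B **330** (1990), 523–556.
16. N. Yu. Reshetikhin, L. A. Takhtajan, L. D. Faddeev, *Quantization of Lie groups and Lie algebras*, Leningrad Math. J. **1** (1990), 193–225.
17. P. Caputo, T. M. Liggett, T. Richthammer, *Proof of Aldous' spectral gap conjecture*, J. Amer. Math. Soc. **23** (2010), 831–851.
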